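\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\GOE}{W^{\mathrm{GOE}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}

\title{Edge Universality for Nonlinear Deformations of Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the maximum of $x\cdot Wx+\Phi(x)$ over a set of delocalized unit vectors, where $W$ is an $N\times N$ real symmetric Wigner matrix whose entries have vanishing third moment. The set and the function $\Phi$ are otherwise arbitrary. We prove that the law of this maximum agrees with its GOE counterpart up to an error $N^{-8/11+o(1)}$, which is below the Tracy--Widom scale $N^{-2/3}$. The moment condition is necessary. We also prove that the Tracy--Widom law itself survives every nonlinear deformation of strength $N^{-1/6-\epsilon}$. The comparison with the GOE uses no spectral theory.
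\end{abstract}

\maketitle

\section{Introduction}

The largest eigenvalue $\mu_1$ of a Wigner matrix $W$ fluctuates on the scale $N^{-2/3}$, and on this scale it forgets the distribution of the entries. In the real symmetric case,
\begin{equation}\label{TW}
\lim_{N\to\infty}\p\big(N^{2/3}(\mu_1-2)\le s\big)=F_1(s)\,.
\end{equation}
Tracy and Widom \cite{TW} found the law $F_1$ for the Gaussian orthogonal ensemble (GOE). Its universality was proved for symmetric entry distributions in \cite{So}, for vanishing third moments in \cite{TV}, and in general in \cite{EYY,LY}. Lee and Schnelli \cite{LS} extended it to deformed Wigner matrices $W+\lambda V$ with a diagonal potential $V$. Later work covers general expectations and correlated entries \cite{AEKS}, rates of convergence \cite{SX}, and a characterization of the limit by loop equations \cite{BH}.

The largest eigenvalue of $W+\lambda V$ is the case $\Phi(x)=\lambda\,x\cdot Vx$ of the variational problem
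\begin{equation}\label{problem}
\caE_\Phi(W):=\sup_{x\in\Sigma}\big(x\cdot Wx+\Phi(x)\big)\,,\qquad \Sigma\subset S^{N-1}\,.
\end{equation}
For a non-quadratic $\Phi$ the maximizer solves a nonlinear eigenvalue equation, in which the potential depends on the eigenvector and hence on $W$. Other choices of $(\Sigma,\Phi)$ give constrained principal component analysis and the ground states of mean-field spin glasses with discrete or soft spins. The proofs of edge universality rely on traces, Green functions or the dynamics of eigenvalues, and none of these is available for \eqref{problem}. This leaves a basic question open: is edge universality a spectral phenomenon, or does it hold for every deformation?

What was known for general deformations is far from the edge scale. The Lindeberg arguments of Talagrand \cite{Ta1}, Carmona and Hu \cite{CH} and Chatterjee \cite{Ch1} compare $\caE_\Phi(W)$ with $\caE_\Phi(\GOE)$ up to an error of about $N^{-1/4}$ when third moments vanish; see \cite{SS} for spherical models. Recent central limit theorems for maxima, such as \cite{CCKK,LM}, reach nearly the square-root rate for arbitrary covariances. They match two moments, and no comparison of that kind can go below $N^{-1/2}$ for \eqref{problem}; see Remark \ref{rem:nec}.

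In this paper we show that edge universality holds for every deformation supported on delocalized vectors, provided that third moments vanish (Theorem \ref{thm1}). No continuity, convexity or symmetry of $\Phi$ is assumed, and the limit law need not be known. We then identify the limit for weak deformations (Theorem \ref{thm2}). It is $F_1$ as long as the strength $\lambda$ is below $N^{-1/6}$ by a power of $N$. This is the same threshold that appears for a random linear potential in \cite[Theorem 2.11]{LS}.

The main difficulty is that $\caE_\Phi$ is not smooth in the matrix entries, since the maximizer may jump. Replacing the maximum by a free energy costs too much, and the derivatives of the free energy are too large. Our proof has three ingredients.

The first is a substitute for eigenvalue rigidity. For every $\Phi$, the set of near-maximizers is no wider than it is for $\Phi=0$, up to small powers of $N$ (Lemma \ref{lem:width}). Estimates on near-maximizers of Gaussian fields are familiar from the theory of multiple valleys \cite{Ch2}; we need them for discrete entries as well.

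The second is a regularization of the maximum by a cascade of weak random fields at all temperatures. It changes $\caE_\Phi$ by $o(N^{-2/3})$ and makes all jumps of the maximizer small, both in $\ell^2$ and in $\ell^\infty$ (Lemma \ref{lem:cascade}). The recursion is that of Parisi and Guerra \cite{Gu}, and the two-replica estimate follows an idea of Talagrand \cite{Ta2}. We use them as a smoothing device, with no relation to the Parisi measure of the model.

The third is an exact cancellation, which plays the role of the optical theorems in \cite{LS}. Because $xx^T$ has rank one, the third derivative with respect to $w_{ij}$ splits into two kinds of terms. Those of the first kind require the coordinates $i$ and $j$ to jump together, and are small. Those of the second kind can be rewritten as derivatives along an entire row of $W$, and then integrated by parts.

The paper is arranged as follows. Section \ref{sec:main} contains the definitions and results. Section \ref{sec:prelim} proves the estimates on near-maximizers, and Section \ref{sec:reg} constructs the regularization. In Section \ref{sec:proofs} we derive the two theorems from a third-derivative estimate, Proposition \ref{prop}, which is proved in Section \ref{sec:prop}.

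\section{Definition and Main Result}\label{sec:main}

\subsection{Definition of the model}

\begin{definition}\label{def:W}
Let $W=(w_{ij})$ be an $N\times N$ real symmetric matrix whose entries $w_{ij}$, $i\le j$, are independent and centered. We assume that $\E|w_{ij}|^p\le c_pN^{-p/2}$ for all $p\in\mathbb N$ and some constants $c_p$, and that
\[
\E w_{ij}^2=\frac1N\,,\qquad \E w_{ij}^3=0\,,\qquad (i\neq j)\,.
\]
We write $\GOE$ for the GOE matrix with this normalization.
\end{definition}

The entries need not be identically distributed, and they may be discrete. Random signs are included.

\begin{definition}
Let $\delta>0$. A $\delta$-delocalized deformation consists of a nonempty set
\[
\Sigma\subset\{x\in\R^N:\ |x|=1,\ \|x\|_\infty\le N^{-1/2+\delta}\}
\]
and a function $\Phi:\Sigma\to\R$ that is bounded above. Both are deterministic and may depend on $N$. We define $\caE_\Phi(W)$ by \eqref{problem}.
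\end{definition}

Random deformations that are independent of $W$ are covered by conditioning.

\subsection{Main result}

\begin{theorem}\label{thm1}
There is an absolute constant $C_0$ with the following property. Let $W$ be as in Definition \ref{def:W}, let $\delta>0$, and let $N\ge N_0(\delta,(c_p))$. Then, for every $\delta$-delocalized deformation and every $1$-Lipschitz function $\phi:\R\to\R$,
\begin{equation}\label{eq:main}
\big|\E\,\phi(\caE_\Phi(W))-\E\,\phi(\caE_\Phi(\GOE))\big|\le N^{-8/11+C_0\delta}\,.
\end{equation}
In particular, suppose that $\delta\le 1/(20C_0)$, that $0<\gamma_N=O(N^{2/3})$ and that $E_N\in\R$. If $\gamma_N(\caE_\Phi(\GOE)-E_N)$ converges in distribution, then $\gamma_N(\caE_\Phi(W)-E_N)$ converges to the same limit.
\end{theorem}

\begin{remark}\label{rem:nec}
Some delocalization is needed, as the example $\Sigma=\{(e_1+e_2)/\sqrt2\}$ shows. The third moment condition is needed too. Let $v=N^{-1/2}(1,\dots,1)$ and $\Phi(x)=2(v\cdot x)^2$, and let the off-diagonal entries be identically distributed with subexponential decay. The top eigenvector of $W+2vv^T$ is delocalized by the isotropic local law \cite{KY1}. By \cite[Theorem 2.5]{KY2}, a nonzero third moment shifts the corresponding eigenvalue by an amount of order $N^{-1/2}$.
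\end{remark}

Our second result gives the limit law for weak deformations.

\begin{theorem}\label{thm2}
Let $W$ be as in Definition \ref{def:W}. Fix $0<\epsilon<1/12$ and $0<\delta\le1/(20C_0)$, and set $\lambda=N^{-1/6-\epsilon}$. Let $(\Sigma,\Phi)$ be a $\delta$-delocalized deformation such that
\begin{itemize}
\item[i.] at least half of $S^{N-1}$, in the uniform measure, lies within distance $\lambda$ of $\Sigma$;
\item[ii.] $|\Phi(x)-\Phi(y)|\le\lambda|x-y|+\lambda^2$ for all $x,y\in\Sigma$.
\end{itemize}
Then there are numbers $E_N$, depending only on $(\Sigma,\Phi)$, such that
\[
\lim_{N\to\infty}\p\big(N^{2/3}(\caE_\Phi(W)-E_N)\le s\big)=F_1(s)\,,\qquad (s\in\R)\,.
\]
\end{theorem}

We give three examples. Let $\Sigma_\delta$ be the set of all unit vectors with $\|x\|_\infty\le N^{-1/2+\delta}$.
\begin{itemize}
\item[(1)] Nonlinear potentials: $\Sigma=\Sigma_\delta$ and $\Phi(x)=\frac\lambda N\sum_if_i(\sqrt Nx_i)$, with arbitrary $1$-Lipschitz functions $f_i$.
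\item[(2)] Rough deformations: $\Sigma=\Sigma_\delta$ and any $\Phi$ with values in $[0,\lambda^2]$. Such a $\Phi$ may be much larger than the fluctuations, yet it only shifts their law.
\item[(3)] Sparsity constraints: $\Phi=0$, and $\Sigma$ consists of the $x\in\Sigma_\delta$ with at least $N^{8/9-\epsilon}$ zero coordinates. Here i.\ holds because deleting the smallest $\theta N$ coordinates of a random unit vector moves it by $O(\theta^{3/2})$.
\end{itemize}

\begin{remark}
The exponent $1/6$ is the natural limit. For $\Phi(x)=\lambda\,v\cdot x$ with $v$ as above and $\lambda\asymp N^{-1/6}$, Kivimae \cite{Ki} showed that a crossover family of laws replaces $F_1$ for the GOE. The GOE maximizer is delocalized, since its law is invariant under rotations fixing $v$. Theorem \ref{thm1} therefore gives the same crossover on $\Sigma_\delta$ for all $W$ in Definition \ref{def:W}. Similarly, the choice $\Sigma=\{\pm N^{-1/2}\}^N$ extends to these matrices the central limit theorem of \cite{CHL} for the Sherrington--Kirkpatrick ground state in an external field.
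\end{remark}

\begin{remark}
We do not expect $8/11$ to be optimal. For $\Phi=0$ spectral methods give more \cite{SX}, and \eqref{eq:main} does not reach the scale $N^{-5/6}$ predicted for spin glass ground states in zero field. Also, \cite{LS} needs no third moment condition for diagonal $V$, and we do not recover that part of their result.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and reductions}\label{sec:red}

Since $\E\|W\|=O(1)$, the bound \eqref{eq:main} is trivial unless $\delta$ is small, and we assume that it is. Set $L=N^\delta$. We write $A\lesssim B$ if $|A|\le L^CB$ for large $N$, where $C$ is an absolute constant. Powers of $\log N$ are absorbed in this notation. An event holds \emph{with high probability} (w.h.p.) if its probability is at least $1-N^{-D}$ for each fixed $D$ and large $N$, uniformly in all parameters. In Sections \ref{sec:prelim}, \ref{sec:reg} and \ref{sec:prop} the exceptional events contribute negligibly to all expectations, because the integrands have polynomially bounded moments.

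We first truncate $\sqrt Nw_{ij}$ at $L$. This changes the first three moments by $O(N^{-D})$ for any $D$. The point $(0,1,0)$ is interior to the set of first three moments of laws on $[-3,3]$. Hence mixing with such a law, with weight $O(N^{-D})$, restores the moments of the off-diagonal entries exactly. The diagonal entries are truncated and recentered. The expected change in $\caE_\Phi$ is negligible.

Next we multiply vectors by $\sqrt N$ and energies by $N/2$, keeping the names $\Sigma$ and $\Phi$. Then
\[
|x|^2=N\,,\qquad \|x\|_\infty\le L\,,\qquad (x\in\Sigma)\,.
\]
Cut $\Sigma$ into cells of diameter $N^{-3}$ and keep one near-maximizer of $\Phi$ in each. This changes the rescaled maximum by $O(1)$, so we may assume that $\Sigma$ is finite and $\log|\Sigma|\le N^2$.

We call $W$ a \emph{bounded ensemble} if it is as in Definition \ref{def:W}, has zero diagonal, and satisfies $|w_{ij}|\le L/\sqrt N$. Here the $c_p$ may depend on $N$; they are not used again. For such $W$ we set
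\[
H(x):=\sum_{i<j}w_{ij}x_ix_j+\Phi(x)\,,\qquad \Delta(x):=1+\max_\Sigma H-H(x)\,.
\]
Throughout, $Q=(q_{ij})$ is a symmetric matrix with zero diagonal such that $q_{ij}$ is a centered function of $w_{ij}$ and $|q_{ij}|\le1$. An example is $\sqrt NW/L$. The standard concentration inequalities that we use can be found in \cite{BLM}.

\subsection{A large deviation estimate}

\begin{lemma}\label{lem:norm}
W.h.p., for all $A,B\in\R^N$,
\[
A\cdot QB\lesssim\|A\|_1|B|+|A|\,\|B\|_1\,.
\]
In particular, $\|Q\|\lesssim\sqrt N$ and $\|W\|\lesssim1$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality and a union bound, w.h.p.\ all index sets $S,T$ satisfy
\[
\mathbf 1_S\cdot Q\mathbf 1_T\lesssim\sqrt{|S||T|(|S|+|T|)}\le|S|\sqrt{|T|}+\sqrt{|S|}\,|T|\,.
\]
We may assume that $A,B\ge0$. Write $A=\int_0^\infty\mathbf 1_{S_s}\dd s$ with $S_s=\{i:A_i>s\}$, and likewise for $B$. It remains to note that $\int|S_s|\dd s=\|A\|_1$ and $\int|S_s|^{1/2}\dd s\le\sqrt{1+\log N}\,|A|$.
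\end{proof}

\subsection{The set of near-maximizers}

\begin{lemma}\label{lem:width}
Let $W$ be a bounded ensemble. Let $\zeta_1,\dots,\zeta_N$ be independent centered variables with $|\zeta_j|\le1$, independent of $W$, and let $p\in\{0,\dots,6\}$. Then w.h.p.
\[
\sum_j\zeta_jx_j^p\lesssim\sqrt{N\Delta(x)}\,,\qquad\text{for all }x\in\Sigma\,.
\]
\end{lemma}

\begin{proof}
The bound is trivial if $\Delta(x)\ge N/2$. For an integer $1\le m\le N$ let $\Sigma_m=\{\Delta\le m\}$, and let $\varepsilon=(\varepsilon_j)$ be independent random signs. By symmetrization, the contraction principle and McDiarmid's inequality, it suffices to show that w.h.p.
\begin{equation}\label{width}
\E_\varepsilon\max_{x\in\Sigma_m}\varepsilon\cdot x\lesssim\sqrt{Nm}\,.
\end{equation}

Partition the indices into blocks $B$ with $m\le|B|\le2m$, and put $Y_B(x)=\sum_{i\in B,\,j\notin B}w_{ij}x_ix_j$. For any $x\in\Sigma$, at least $N/(4mL^2)$ blocks satisfy $|x_B|^2\ge m/2$. Moreover $\sum_B|Y_B(x)|\le2\|W\|N$. So w.h.p.\ every $x$ has a block with
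\begin{equation}\label{goodblock}
|x_B|^2\ge m/2\,,\qquad Y_B(x)\lesssim m\,.
\end{equation}
Split $\Sigma_m$ into at most $N^{Cm}$ classes according to this block and the value of $x_B$ to precision $N^{-3}$.

Let $T$ be a class with block $B$, and let $c=x^0_B$ for some $x^0\in T$. Resample the entries $w_{ij}$ with $i\in B$, $j\notin B$, and denote the new quantities by primes. By McDiarmid's inequality, w.h.p.\ $\E[\max H'\,|\,W]-\max H\lesssim\sqrt m$ for all blocks. On the other hand, for $x\in T$,
\[
H'(x)=H(x)-Y_B(x)+Y'_B(x)\ge\max H-L^Cm+\sum_{j\notin B}\eta_jx_j\,,\qquad \eta_j:=\sum_{i\in B}c_iw'_{ij}\,.
\]
Hence $\E_\eta\max_{T}\sum_{j\notin B}\eta_jx_j\lesssim m$.

The $\eta_j$ are independent and centered, with variance $\sigma^2=|c|^2/N\ge m/(2N)$ and fourth moment at most $4L^2\sigma^4$. Thus $\E(\eta_j)_+\ge a:=\sigma/(4L)$. Conditioning $\eta_j$ on the event $\{\eta_j>0\}$ or its complement gives a centered two-point variable whose values have modulus at least $a$. So $\eta_j$ dominates $a\varepsilon_j$ in the convex order, and
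\[
\E_\varepsilon\max_{x\in T}\varepsilon\cdot x\lesssim m/a+m\lesssim\sqrt{Nm}\,.
\]
These maxima are sub-Gaussian with variance $\lesssim N$. Taking the maximum over the classes therefore adds a term $\lesssim\sqrt{Nm}$, which proves \eqref{width}.
\end{proof}

The next lemma allows the test vector to be a row of the matrix itself.

\begin{lemma}\label{lem:row}
Let $W$ be a bounded ensemble. W.h.p., for all $i$, all $p\in\{0,\dots,6\}$ and all $x\in\Sigma$,
\[
\sum_jq_{ij}x_j^p\lesssim\sqrt{N\Delta(x)}\,,\qquad (Wx)_i\lesssim\sqrt{\Delta(x)}\,.
\]
\end{lemma}

\begin{proof}
Resample the $i$-th row and column to obtain $W'$, $H'$ and $\Delta'$. The $i$-th row of $W$ is independent of $W'$, and vice versa. By Lemma \ref{lem:width}, the claimed bounds hold with $\Delta'$ in place of $\Delta$, and also $(W'x)_i\lesssim\sqrt{\Delta(x)}$. McDiarmid's inequality gives $\max H'-\max H\lesssim1$. Since $H'(x)-H(x)=x_i(W'x-Wx)_i$, we obtain $\Delta'\lesssim\Delta+\sqrt{\Delta'}$, and so $\Delta'\lesssim\Delta$.
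\end{proof}

\section{Regularization of the model}\label{sec:reg}

\subsection{The cascade}
We fix
\[
\beta:=N^{4/11}\,,\qquad\tau:=\beta^{-1}\,,\qquad K:=N\tau^2=N^{3/11}\,,\qquad\beta_k:=2^k\,,\quad(0\le k\le n)\,,
\]
where $n$ is the least integer with $2^n\ge N^2$. Let $g$ be a standard Gaussian vector in $\R^N$. For $z\in\R^N$ define
\begin{align*}
\mathcal F_n(z)&:=\frac1{\beta_n}\log\sum_{x\in\Sigma}\e^{\beta_n(H(x)+z\cdot x)}\,,\\
\mathcal F_k(z)&:=\frac1{\beta_k}\log\E_g\,\e^{\beta_k\mathcal F_{k+1}(z+\tau g)}-\frac12\beta_k\tau^2N\,,\qquad(0\le k<n)\,.
\end{align*}
Our regularized maximum is $F:=\mathcal F_0(0)$.

Given $W$, these functions define a Markov chain. It starts at $z_0=0$. For $k<n$ it moves to $z_{k+1}=z_k+\tau g_k$, where $g_k$ has the density
\[
\exp\Big(\beta_k\mathcal F_{k+1}(z_k+\tau g)-\beta_k\mathcal F_k(z_k)-\tfrac12\beta_k^2\tau^2N\Big)
\]
with respect to the law of $g$. It ends at a \emph{leaf} $z_{n+1}=x\in\Sigma$, chosen with probability $\e^{\beta_n(H(x)+z_n\cdot x-\mathcal F_n(z_n))}$. The step from $z_k$ to $z_{k+1}$ is an \emph{edge of level $k$}.

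To \emph{grow a leaf} from a node means to continue the chain from that node independently. This produces finite trees, and $\av{\cdot}$ denotes the average over such a tree, given $W$. A \emph{$k$-pair} $(x,y)$ consists of two leaves grown from the same node $z_k$. We write $\av\cdot_k$ for its average and set
\[
d:=x-y\,,\qquad \D u:=u(x)-u(y)\,.
\]
From now on, high probability refers to $W$ and the tree together.

\begin{lemma}\label{lem:cascade}
\begin{itemize}
\item[(a)] Let $W$ be a bounded ensemble. Then w.h.p.\ $F-\max H\lesssim K$, and a $k$-pair satisfies $\Delta(x)\lesssim K$ and $\beta_k|d|^2\lesssim N$.
\item[(b)] Fix any value of $W$, any $k\ge1$ and any $Y\in\R^N$. Given $z_{k-1}$, a $k$-pair satisfies $\beta_k\,Y\cdot d\lesssim\beta|Y|$ w.h.p. In particular, $\beta_k\|d\|_\infty\lesssim\beta$ w.h.p.\ for all $k\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\mathcal M:=\E_g\max_x(H(x)+2\tau\sqrt n\,g\cdot x)-\max H$. Lemma \ref{lem:width}, applied to the truncated coordinates of $g/L$, shows that w.h.p.
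\[
\mathcal M\le1+\sup_{\Delta\ge1}\big(1-\Delta+L^C\tau\sqrt{N\Delta}\big)\lesssim K\,.
\]
We will use the Gaussian concentration inequality
\begin{equation}\label{herbst}
\theta^{-1}\log\E_g\,\e^{\theta f(g)}\le\E_gf(g)+\tfrac\theta2\|f\|_{\rm Lip}^2\,.
\end{equation}
Each $\mathcal F_k$ is $\sqrt N$-Lipschitz, so \eqref{herbst} gives $\mathcal F_k(z)\le\E_g\mathcal F_{k+1}(z+\tau g)$. Also $\mathcal F_k(z)\ge H(x)+z\cdot x$ for every $x$, by downward induction. Hence $\max H\le F\le\max H+\mathcal M+1$.

Now let $A$ be the set of pairs with $|x-y|\ge r$ and $H(x)+H(y)\le2\max H-R$, and assume that it is nonempty. Put $\theta_l=\beta_l$ for $l\ge k$ and $\theta_l=\beta_l/2$ for $l<k$. Define
\begin{align*}
U_n(z,z')&:=\frac1{\beta_n}\log\sum_{(x,y)\in A}\e^{\beta_n(H(x)+H(y)+z\cdot x+z'\cdot y)}\,,\\
U_l(z,z')&:=\frac1{\theta_l}\log\E\,\e^{\theta_lU_{l+1}(z+\tau g,z'+\tau g')}-\beta_l\tau^2N\,.
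\end{align*}
Here $g'$ is an independent copy of $g$ if $l\ge k$, while $g'=g$ and $z'=z$ if $l<k$.

Let $S_l=\mathcal F_l(z)+\mathcal F_l(z')$, and let $P_l$ be the probability that the $k$-pair lies in $A$, given its nodes $z,z'$ at level $l$. For all $l<n$, the transition density of the pair is $\exp(\theta_l(S_{l+1}-S_l-\beta_l\tau^2N))$. Since $P_n=\e^{\theta_n(U_n-S_n)}$ and $P_{l+1}\le P_{l+1}^{\theta_l/\theta_{l+1}}$, induction gives $P_l\le\e^{\theta_l(U_l-S_l)}$.

Apply \eqref{herbst} at each level. The squared Lipschitz constant is at most $2N\tau^2$ for $l\ge k$. For $l<k$ it is at most $\tau^2\max_A|x+y|^2\le\tau^2(4N-r^2)$. With $\beta_{-1}:=0$ we get
\[
U_0(0,0)\le\E\,U_n(z,z')-\tfrac14\beta_{k-1}\tau^2r^2\,,
\]
where $z$ and $z'$ each have the law of $\tau\sqrt n\,g$. On $A$ we have
\[
H(x)+H(y)+z\cdot x+z'\cdot y\le\max H-\tfrac R2+\tfrac12\big(H(x)+2z\cdot x\big)+\tfrac12\big(H(y)+2z'\cdot y\big)\,,
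\]
so $\E\,U_n\le2\max H-R/2+\mathcal M+2$. As $S_0\ge2\max H$ and $\theta_0\ge1/2$, we conclude that
\[
\av{\mathbf 1_A}_k\le\exp\Big(\tfrac12\big(\mathcal M+2-\tfrac12R-\tfrac14\beta_{k-1}\tau^2r^2\big)\Big)\,.
\]
The choices $(R,r^2)=(L^CK,0)$ and $(0,L^CN/\beta_k)$ finish the proof. For $k=0$ the bound on $|d|$ is trivial.

(b) Jensen's inequality and downward induction show that, for $u\in\R^N$ and $j<l\le n$,
\[
\av{\e^{\beta_ju\cdot x}\,|\,z_l}\le\e^{\beta_j(\mathcal F_l(z_l+u)-\mathcal F_l(z_l))}\,.
\]
Take $j=k-1$, $l=k$ and $u=\tau Y$. Shifting $g$ by $Y$, we find
\[
\av{\e^{Y\cdot(\beta_j\tau x-g_j)}\,|\,z_j}\le\E_g\big[\e^{-Y\cdot g+\beta_j\mathcal F_k(z_j+\tau(g+Y))}\big]\,\e^{-\beta_j\mathcal F_j(z_j)-\beta_j^2\tau^2N/2}=\e^{|Y|^2/2}\,.
\]
The same holds for $-Y$, and for $y$ with the same $g_j$. Thus $\beta_{k-1}\tau\,Y\cdot d$ is a difference of two sub-Gaussian variables with variance $|Y|^2$.
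\end{proof}

\subsection{Derivatives}

For a function $v$ on $\Sigma$, let $\partial_v$ be the derivative at $s=0$ under $H\mapsto H+sv$. We write $F[u,v]=\partial_u\partial_vF$ and $F[u,v,w]=\partial_u\partial_v\partial_wF$. These expressions are symmetric and multilinear. We also set $\partial_{ij}:=\partial_{x_ix_j}$, which is the derivative in $w_{ij}$.

The recursion gives $\partial_v\mathcal F_l(z_l)=M_l(v):=\av{v(x)\,|\,z_l}$. Hence the logarithm of the transition density along an edge of level $l$ has derivative $\beta_l(M_{l+1}(v)-M_l(v))$. For any function $\Psi$ of the leaves of a finite tree we obtain
\begin{equation}\label{rule}
\partial_v\av\Psi=\sum_{\text{edges }z_l\to z_{l+1}}\beta_l\big\langle\Psi\,\big(v(r)-v(r')\big)\big\rangle\,,
\end{equation}
where $r$ is a new leaf grown from $z_{l+1}$ and $r'$ is a new leaf grown from $z_l$. If $l=n$, then $r=z_{n+1}$. Note that $(r,r')$ is an $l$-pair.

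For a single chain, $F[u,v]=\sum_l\beta_l(c_{l+1}-c_l)$ with $c_l=\av{M_l(u)M_l(v)}$. Since $c_{n+1}-c_k=\frac12\av{\D u\,\D v}_k$, summation by parts gives
\begin{equation}\label{hess}
F[u,v]=\bb{\D u\,\D v}\,,\qquad\text{where}\quad\bb\Psi:=\sum_{k=0}^n\frac{\beta_k-\beta_{k-1}}2\av\Psi_k\,.
\end{equation}

Finally, let $v$ be a monomial of bounded degree in the coordinates. Iterating \eqref{rule} and using Lemma \ref{lem:cascade}(b), we get, for every $W$, every fixed $D$ and $s\le3$,
\begin{equation}\label{crude}
\partial_v^s\av\Psi\lesssim\beta^s\av{|\Psi|}+N^{-D}\|\Psi\|_\infty\,.
\end{equation}
Since $L^C\beta\le\sqrt N$, Gronwall's inequality shows that the right side changes by at most a constant factor when one entry $w_{ij}$ varies in $[-L/\sqrt N,L/\sqrt N]$.

\section{Proof of Main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm1}}

The following estimate is the core of the paper.

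\begin{proposition}\label{prop}
Let $W$ be a bounded ensemble and let $Q$ be as in Section \ref{sec:red}. Let $\phi$ be a smooth function whose first four derivatives are bounded by an absolute constant. Then
\[
\E\sum_{i\neq j}q_{ij}\,\partial_{ij}^3\phi(F)\lesssim N^{3/2}K\,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
After the reductions of Section \ref{sec:red}, we must prove \eqref{eq:main} for the rescaled maximum with an error $\lesssim K$. By Lemma \ref{lem:width}, the diagonal part satisfies $\sum_jw_{jj}x_j^2\lesssim\sqrt{\Delta(x)}$ w.h.p. It therefore changes the maximum by $\lesssim1$, and we drop it. By Lemma \ref{lem:cascade}(a) we may replace $\max H$ by $F$. We may also mollify $\phi$ on scale one. So it suffices to compare $\E\phi(F)$ for each bounded ensemble with its value for one reference ensemble.

We interpolate by mixing the laws of the entries, as in the randomized Lindeberg method \cite{DZ}. Let $\mu_{ij}$ be the law of $\sqrt Nw_{ij}$, and set
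\[
\nu:=3L^{-2}\,\mathrm{Unif}[-L,L]+(1-3L^{-2})\,\delta_0\,,\qquad\mu^t_{ij}:=(1-t)\mu_{ij}+t\nu\,.
\]
The laws $\mu_{ij}^t$ define a bounded ensemble, whose expectation we denote by $\E^t$. The measure $\nu-\mu_{ij}$ annihilates cubic polynomials. By Taylor's formula,
\[
\int f\,\dd(\nu-\mu_{ij})=\int_{-L}^Lf'''(s)\kappa_{ij}(s)\,\dd s\,,\qquad\kappa_{ij}(s):=\frac12\int(u-s)_+^2\,(\nu-\mu_{ij})(\dd u)\,,
\]
where $|\kappa_{ij}|\le4L^2$ and $\int_{-L}^L\kappa_{ij}=0$. On $[-L,L]$ the measure $\mu_{ij}^t$ dominates $3t/(2L^3)$ times Lebesgue measure. Thus $\kappa_{ij}\,\dd s=3L^5t^{-1}q_{ij}\,\dd\mu^t_{ij}$ with a centered function $|q_{ij}|\le1$. Proposition \ref{prop} now gives
\[
\frac{\dd}{\dd t}\E^t\phi(F)=\frac{3L^5}{tN^{3/2}}\,\E^t\sum_{i<j}q_{ij}\,\partial_{ij}^3\phi(F)\lesssim\frac Kt\,.
\]
We integrate over $N^{-4}\le t\le1$. The ensembles at $t=0$ and $t=N^{-4}$ are within $N^{-2}$ in total variation, and the oscillation of $F$ over bounded ensembles is $\lesssim N^{3/2}$. Hence $\E^0\phi(F)-\E^1\phi(F)\lesssim K$. Undoing the scaling gives \eqref{eq:main}, since $K/N=N^{-8/11}$. The last assertion follows from $8/11-1/20>2/3$.
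\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

In this subsection vectors have unit length again. By Theorem \ref{thm1} we may take $W=\GOE=U\operatorname{diag}(\mu_k)U^T$. Here $\mu_1\ge\dots\ge\mu_N$, and $U$ is Haar distributed on $SO(N)$ and independent of the eigenvalues. Let $u_1$ be the first column of $U$, and set
\[
a_k:=\mu_1-\mu_k\,,\qquad|x|_a^2:=\sum_ka_k(U^Tx)_k^2=\mu_1-x\cdot Wx\,.
\]
We use four standard facts.
\begin{itemize}
\item[--] A $1$-Lipschitz function on the sphere or on $SO(N)$ is sub-Gaussian around its mean, with variance $C/N$ \cite{Me}.
\item[--] Let $(X_y)_{y\in T}$, $T\subset\R^N$, have sub-Gaussian increments of size $\sigma|y-y'|$. Then its oscillation is at most $C\sigma(\E\sup_Tg\cdot y+s\operatorname{diam}T)$ with probability at least $1-2\e^{-s^2}$. This is Talagrand's comparison theorem \cite[Section 8.6]{Ve}.
\item[--] Rigidity \cite{EYY}: for any $\eta>0$, with probability tending to one, $|\mu_k-\gamma_k|\le N^{-2/3+\eta}$ for all $k$. The $\gamma_k$ are the quantiles of the semicircle law, and $2-\gamma_k\asymp(k/N)^{2/3}$.
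\item[--] The gap $N^{2/3}(\mu_1-\mu_2)$ converges in law to a strictly positive variable \cite{RRV}.
\end{itemize}
Take $\eta=\epsilon/4$, $\bar a_1=0$, and $\bar a_k=2-\gamma_k$ for $k\ge2$. By the last two facts we may condition on eigenvalues for which $a_N\le5$ and
\begin{equation}\label{rig}
\sum_k\frac1{a_k+\lambda^2}\le CN\,,\qquad|a_k-\bar a_k|\le CN^{3\eta}k^{-2/3}\min(a_k,\bar a_k)\,,\quad(k\ge2)\,.
\end{equation}

\emph{Step 1: Reduction to a distance.} The function $\Psi(u):=\inf_{x\in\Sigma}(\Phi(x)+\lambda|u-x|)$ is $\lambda$-Lipschitz, and $\Psi\le\Phi\le\Psi+\lambda^2$ on $\Sigma$. Subtracting a constant from $\Phi$, we assume that $\Psi$ has mean zero on the sphere. Since $\lambda\gg N^{-1/2}$, concentration shows that, with probability tending to one, $|\Psi(u_1)|\le\lambda^2$ and there is $x^0\in\Sigma$ with $|x^0-u_1|\le2\lambda$. Then $|\Phi(x^0)|\le4\lambda^2$ and $|x^0|_a^2\le20\lambda^2$.

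The process $y\mapsto\Psi(Uy)$ has sub-Gaussian increments of size $C\lambda N^{-1/2}|y-y'|$, by an argument of Schechtman \cite{Sc}. Indeed, $(Uy,Uy')=(m+\theta,m-\theta)$, where, given $m$, the vector $\theta$ is uniform on the sphere of radius $|y-y'|/2$ in $m^\perp$. The increment is an odd $2\lambda$-Lipschitz function of $\theta$.

For $r\ge\lambda$ let $T_r$ be the set of unit vectors with $\sum_ka_ky_k^2\le r^2$. By Cauchy--Schwarz and \eqref{rig},
\[
\E\sup_{T_r}g\cdot y\le\Big(2r^2\sum_k(a_k+r^2)^{-1}\Big)^{1/2}\le Cr\sqrt N\,.
\]
Apply the comparison theorem with $s=r\sqrt N$ for dyadic $r$. With probability tending to one,
\[
\Phi(x)\le C\lambda(\lambda+|x|_a)\le C'\lambda^2+\tfrac12|x|_a^2\,,\qquad(x\in\Sigma)\,.
\]
So, for a large constant $C_1$, points with $\Phi(x)>C_1\lambda^2$ have a lower energy than $x^0$. Thus, with probability tending to one,
\[
\caE_\Phi(W)=\mu_1+C_1\lambda^2-\rho(a,U)^2\,,\qquad\rho(a,U):=\inf_{x\in\Sigma:\ \Phi(x)\le C_1\lambda^2}\big(C_1\lambda^2-\Phi(x)+|x|_a^2\big)^{1/2}\,.
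\]
For every $a\in[0,5]^N$ with $a_1=0$, the function $\rho(a,\cdot)$ is $\sqrt5$-Lipschitz. Testing it with $x^0$ shows that its median, and hence its mean, is $O(\lambda)$. With $e(a):=\E_U\rho(a,U)^2$ it follows that
\[
\rho(a,U)^2=e(a)+O_{\p}(\lambda N^{-1/2})=e(a)+o_{\p}(N^{-2/3})\,.
\]

\emph{Step 2: Dependence on the eigenvalues.} Let $a^{(m)}$ be $a$ with its first $m\ge2$ entries set to zero. There is a family of $N^{Cm}$ rotations $R$ of the first $m$ coordinates such that every unit vector $y$ satisfies $\sum_{k=2}^m(R^Ty)_k^2\le N^{-2}$ for one of them. Therefore
\[
\min_R\rho(a,UR)\le\rho(a^{(m)},U)+3/N\,.
\]
Each $UR$ is Haar distributed, so concentration and a union bound give $\E\rho(a,U)\le\E\rho(a^{(m)},U)+C\sqrt{m\log N/N}$. Consequently,
\[
e(a)-e(a^{(m)})\le C\lambda\sqrt{m\log N/N}\,.
\]
The function $e$ is concave and nondecreasing in $(a_2,\dots,a_N)$. If $p_k\ge0$ is a supergradient at $a$, the last bound gives $\sum_{k=2}^mp_ka_k\le C\lambda\sqrt{m\log N/N}$. Using \eqref{rig} and summing over dyadic ranges of $k$, we get
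\[
e(\bar a)-e(a)\le\sum_{k\ge2}p_k(\bar a_k-a_k)\le CN^{3\eta}\sum_{k\ge2}k^{-2/3}p_ka_k\le CN^{3\eta}\lambda\sqrt{\frac{\log N}N}=o(N^{-2/3})\,.
\]
The same holds with $a$ and $\bar a$ exchanged. Hence $\caE_\Phi(W)=\mu_1+C_1\lambda^2-e(\bar a)+o_{\p}(N^{-2/3})$, and the theorem follows from \eqref{TW}. \qed

\section{Proof of Proposition \ref{prop}}\label{sec:prop}

\subsection{Power counting}

Each expression below involves a bounded number of pairs of leaves. Put
\[
P_i:=1+\sum\sqrt{\beta_l}\,|r_i-r_i'|\,,
\]
where the sum runs over these pairs and $(r,r')$ is an $l$-pair. By Lemma \ref{lem:cascade}, w.h.p.
\begin{equation}\label{P}
|P|\lesssim\sqrt N\,,\qquad\|P\|_\infty\lesssim\sqrt\beta\,.
\end{equation}
The second bound uses $\sqrt{\beta_l}\min(1,\beta/\beta_l)\le\sqrt\beta$.

We call a vector $A$ \emph{admissible} if $A_i\lesssim P_iR_i$ for some $R\ge0$ with $|R|\lesssim\sqrt N$. Then $\|A\|_1\lesssim N$ and $|A|\lesssim\sqrt{\beta N}$. For example, $A$ is admissible if $A_i\lesssim P_i^2$. We call an array $T_{ij}$ admissible if it is a sum of boundedly many products $A_iB_j$ with $A$ and $B$ admissible. Lemma \ref{lem:norm} shows that w.h.p.
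\begin{equation}\label{adm}
\sum_{i\ne j}q_{ij}T_{ij}\lesssim N^{3/2}\sqrt\beta\,,\qquad\text{for admissible }T\,.
\end{equation}
Since $\sqrt\beta\le K$, such terms are acceptable. The sums over levels in \eqref{rule} and \eqref{hess} only cost powers of $\log N$.

Below, $u_{ij}=u_1(x_i)u_2(x_j)$ and $v_{ij}=v_1(x_i)v_2(x_j)$ are monomials of degree at most three. We repeatedly use the product rule
\begin{equation}\label{prod}
\D u_{ij}=\big(u_1(x_i)-u_1(y_i)\big)\,u_2(x_j)+u_1(y_i)\,\big(u_2(x_j)-u_2(y_j)\big)\,.
\end{equation}
It shows that $\beta_k\,\D u_{ij}\,\D v_{ij}$ is admissible for a $k$-pair. This remains true after multiplication by a monomial in the $i$-th and $j$-th coordinates of any leaves.

\subsection{Decomposition of the third derivative}

We have
\[
\partial_{ij}^3\phi(F)=\phi'(F)\,\partial_{ij}^3F+3\phi''(F)\,\partial_{ij}F\,\partial_{ij}^2F+\phi'''(F)\,(\partial_{ij}F)^3\,.
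\]
Recall that $\partial_{ij}F=\av{x_ix_j}$ and $\partial_{ij}^2F=\bb{\D(x_ix_j)^2}$. Written as averages over independent trees, the last two terms are admissible. It remains to treat $\partial^3_{ij}F$ with the bounded weight $\omega:=\phi'(F)$.

Expanding around the midpoint $(x+y)/2$, one checks the polynomial identities
\begin{align*}
\D(x_ix_j)^2&=d_i\,\D(x_ix_j^2)+d_j\,\D(x_i^2x_j)-\tfrac12\D(x_i^2)\,\D(x_j^2)-\tfrac12d_i^2d_j^2\,,\\
\D(x_ix_j)\,\D(x_i^2)&=d_i\,\D(x_i^2x_j)+\tfrac13d_j\,\D(x_i^3)-\tfrac13d_i^3d_j\,.
\end{align*}
Apply $\partial_{ij}\bb\cdot$ to the first and $\partial_{x_j^2}\bb\cdot$ to the second. By \eqref{hess}, both results contain $F[x_i^2,x_j^2,x_ix_j]$. Eliminating this term gives
\begin{equation}\label{decomp}
\begin{split}
\partial_{ij}^3F={}&F[x_i,x_ix_j^2,x_ix_j]+F[x_j,x_i^2x_j,x_ix_j]-\tfrac12F[x_i,x_i^2x_j,x_j^2]-\tfrac16F[x_j,x_i^3,x_j^2]\\
&-\tfrac12\,\partial_{x_ix_j}\bb{d_i^2d_j^2}+\tfrac16\,\partial_{x_j^2}\bb{d_i^3d_j}\,.
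\end{split}
\end{equation}
As $Q$ is symmetric, Proposition \ref{prop} follows from the next two lemmas.

\begin{lemma}\label{lem:R}
Let $(\Psi_{ij},v_{ij})$ be $(d_i^2d_j^2,x_ix_j)$ or $(d_i^3d_j,x_j^2)$. Then w.h.p.
\[
\sum_{i\ne j}q_{ij}\,\partial_{v_{ij}}\bb{\Psi_{ij}}\lesssim N^{3/2}\sqrt\beta\,.
\]
\end{lemma}

\begin{lemma}\label{lem:Z}
For monomials $u_{ij},v_{ij}$ as above,
\[
\E\,\omega\sum_{i\ne j}q_{ij}\,F[x_i,u_{ij},v_{ij}]\lesssim N^{3/2}K\,.
\]
\end{lemma}

\subsection{Proof of Lemma \ref{lem:R}}

By \eqref{rule} we must consider the averages of
\[
T_{ij}=\beta_k\beta_l\,\Psi_{ij}(x,y)\,\big(v_{ij}(r)-v_{ij}(r')\big)\,,
\]
where $(x,y)$ is a $k$-pair and $(r,r')$ comes from an edge of level $l$.

Suppose that $l\le k$. In the first case $T$ is admissible, because $\beta_kd_i^2\le P_i^2$ and $\beta_ld_j^2\le P_j^2$. In the second case it is admissible, because $\beta_kd_i^3\lesssim P_i^2$ and $\beta_ld_j(r_j^2-r_j'^2)\lesssim P_j^2$.

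Suppose that $l>k$, and that the edge $z_l\to z_{l+1}$ lies on the branch of $x$; the branch of $y$ is treated in the same way. Grow one more leaf $x'$ from $z_l$. Given $z_l$, $x'$ and $y$, the factor $v_{ij}(r)-v_{ij}(r')$ has mean zero. So we may replace $\Psi_{ij}(x,y)$ by $\Psi_{ij}(x,y)-\Psi_{ij}(x',y)$ without changing the average. Now $(x,x')$ is an $l$-pair and $(x',y)$ is a $k$-pair. Set
\[
s_i=|x_i-y_i|+|x_i'-y_i|\,,\qquad e_i=|x_i-x_i'|+|r_i-r_i'|\,,
\]
so that $\sqrt{\beta_k}\,s_i\le P_i$ and $\sqrt{\beta_l}\,e_i\le P_i$. By the product rule, $T_{ij}/(\beta_k\beta_l)$ becomes a sum of products $A_iB_j$. In the two cases the sizes of $(A,B)$ are, up to transposition,
\[
(e^2s,\,s^2),\ (es,\,es^2)\qquad\text{and}\qquad(es^2,\,es),\ (s^3,\,e^2)\,,
\]
with products taken coordinatewise. Since $s_i\lesssim1$, each is of size $(e^2,s^2)$ or $(es,es)$, up to transposition. Hence $T$ is admissible, and \eqref{adm} applies. \qed

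\subsection{Proof of Lemma \ref{lem:Z}}

Since $|x|^2=|y|^2=N$, we have $x\cdot y=N-|d|^2/2$. Therefore, for any function $u$,
\[
\sum_m\D(x_ix_m)\,\D(x_mu)=N\,d_i\,\D u+\tfrac12|d|^2\big(x_iu(y)+y_iu(x)\big)\,.
\]
Applying $\partial_v\bb\cdot$, we obtain
\begin{equation}\label{ward}
F[x_i,u,v]=\frac1N\sum_mF[x_ix_m,x_mu,v]-\frac1{2N}\,\partial_v\big\llbracket|d|^2\big(x_iu(y)+y_iu(x)\big)\big\rrbracket\,.
\end{equation}
We take $u=u_{ij}$ and $v=v_{ij}$, and estimate the two terms in turn.

\emph{Step 1: The second term in \eqref{ward}.} We apply \eqref{rule}. Since $\beta_k|d|^2/N\lesssim1$ w.h.p., it suffices to prove that w.h.p.
\begin{equation}\label{onsager}
\beta_l\sum_{i\ne j}q_{ij}\,\pi_{ij}(x,y)\,\big(v_{ij}(r)-v_{ij}(r')\big)\lesssim N^{3/2}\sqrt\beta\,.
\end{equation}
Here $\pi_{ij}$ is a monomial in $x_i,y_i,x_j,y_j$, and $(r,r')$ comes from an edge $z_l\to z_{l+1}$. For $l=0$ the sum is admissible.

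Let $l\ge1$, and grow a new leaf $\hat x$ from the parent $z_{l-1}$ of $z_l$. Every leaf that descends from $z_l$ forms an $(l-1)$-pair with $\hat x$. In $\pi_{ij}$, replace those of $x,y$ that descend from $z_l$ by $\hat x$. Also replace $v_{ij}(r)-v_{ij}(r')$ by $\nabla v_{ij}(\hat x)\cdot(r-r')$. Each resulting error contains two differences of $(l-1)$-pairs or $l$-pairs. It is therefore admissible after multiplication by $\beta_l$.

What remains has the form $\beta_l\,Y\cdot(r-r')$, with $|Y|\lesssim\|Q\|\sqrt N\lesssim N$. The vector $Y$ depends only on $W$ and on leaves that do not descend from $z_l$. So it is independent of $(r,r')$, given $W$ and $z_{l-1}$. Lemma \ref{lem:cascade}(b) gives $\beta_l\,Y\cdot(r-r')\lesssim\beta N\le N^{3/2}$. This proves \eqref{onsager}.

\emph{Step 2: Integration by parts along a row.} We turn to the first term in \eqref{ward}. By \eqref{crude} and \eqref{P}, the indices $m\in\{i,j\}$ contribute
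\[
\lesssim\frac\beta N\sum_{i,j}\E\bb{d_i^2+d_j^2}+1\lesssim\beta N\le N^{3/2}\,.
\]
The other indices contribute $\frac1N\sum_{i\ne m}\E\,\omega\,\partial_{im}\bb{\psi_{im}}$, where
\[
\psi_{im}:=\sum_{j\ne i,m}q_{ij}\,\D(x_mu_{ij})\,\D v_{ij}\,.
\]
Note that $\psi_{im}$ does not depend on $w_{im}$. For $w=w_{im}$, Taylor's formula and $\E w^3=0$ give
\[
\E f'(w)-N\,\E\,wf(w)\lesssim N^{-1}\sup_{|s|\le L/\sqrt N}|f'''(s)|\,.
\]
We apply this to $f=\omega\bb{\psi_{im}}$. We bound $f'''$ by \eqref{crude} and the remark following it, and use $\partial_{im}\omega\lesssim1$. Up to negligible terms,
\begin{equation}\label{ibp}
\frac1N\sum_{i\ne m}\E\,\omega\,\partial_{im}\bb{\psi_{im}}-\sum_{i\ne m}\E\,\omega\,w_{im}\bb{\psi_{im}}\lesssim\Big(1+\frac{\beta^3}N\Big)\frac1N\sum_{i\ne m}\E\bb{|\psi_{im}|}\,.
\end{equation}
Fix $m$ and write $\D(x_mu)=x_m\D u+d_mu(y)$. Admissibility is not affected by multiplying a vector by signs or by setting its $m$-th coordinate to zero. So \eqref{adm} gives
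\[
\beta_k\sum_{i\neq m}|\psi_{im}|\lesssim P_m\,N^{3/2}\sqrt\beta
\]
for a $k$-pair. Since $\sum_mP_m\lesssim N$, the right side of \eqref{ibp} is
\[
\lesssim N^{3/2}\sqrt\beta\,\Big(1+\frac{\beta^3}N\Big)\lesssim N^{3/2}K\,.
\]
The equality $\beta^{7/2}/N=K$ is what dictates our choice of $\beta$.

\emph{Step 3: The remaining term.} Let $h_i(x):=(Wx)_i$. Then
\[
\sum_{i\ne m}w_{im}\psi_{im}=\sum_{i\ne j}q_{ij}\,\D(h_iu_{ij})\,\D v_{ij}-\sum_{i\ne j}q_{ij}w_{ij}\,\D(x_ju_{ij})\,\D v_{ij}\,.
\]
After multiplication by $\beta_k$, the second sum is $\lesssim N^{-1/2}\sum_{i,j}(P_i^2+P_j^2)\lesssim N^{3/2}$. In the first sum we write
\[
\D(h_iu_{ij})=(Wd)_i\,u_{ij}(x)+h_i(y)\,\D u_{ij}\,.
\]
Both $\sqrt{\beta_k}\,Wd$ and $h(y)$ have Euclidean norm $\lesssim\sqrt N$, so their absolute values can serve as $R$ in the definition of admissibility. Expand $\D u_{ij}$ and $\D v_{ij}$ by \eqref{prod}. All terms are then admissible, except for the one in which $h_i(y)$ multiplies two differences in the coordinate $i$. That term equals
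\[
\sum_ih_i(y)\,\beta_k\big(u_1(x_i)-u_1(y_i)\big)\big(v_1(x_i)-v_1(y_i)\big)\sum_jq_{ij}\,u_2(x_j)v_2(x_j)\,.
\]
By Lemma \ref{lem:cascade}(a), w.h.p.\ $\Delta(x),\Delta(y)\lesssim K$. Lemma \ref{lem:row} then shows that this term is
\[
\lesssim\sqrt K\cdot\sum_iP_i^2\cdot\sqrt{NK}\lesssim N^{3/2}K\,.
\]
This proves Lemma \ref{lem:Z}, and with it Proposition \ref{prop}. \qed

\begin{thebibliography}{99}
\bibitem{AEKS} J. Alt, L. Erd\H{o}s, T. Kr\"uger, D. Schr\"oder, \emph{Correlated random matrices: band rigidity and edge universality}, Ann. Probab. 48 (2020).
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration Inequalities}, Oxford University Press (2013).
\bibitem{BH} P. Bourgade, J. Huang, \emph{Loop equations characterize random matrix statistics}, arXiv:2607.07617.
\bibitem{CH} P. Carmona, Y. Hu, \emph{Universality in Sherrington--Kirkpatrick's spin glass model}, Ann. Inst. H. Poincar\'e Probab. Statist. 42 (2006).
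\bibitem{Ch1} S. Chatterjee, \emph{A simple invariance theorem}, arXiv:math/0508213.
\bibitem{Ch2} S. Chatterjee, \emph{Superconcentration and Related Topics}, Springer (2014).
\bibitem{CHL} W.-K. Chen, M. Handschy, G. Lerman, \emph{On the energy landscape of the mixed even $p$-spin model}, Probab. Theory Related Fields 171 (2018).
\bibitem{CCKK} V. Chernozhukov, D. Chetverikov, K. Kato, Y. Koike, \emph{Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions}, arXiv:2611.21474.
\bibitem{DZ} H. Deng, C.-H. Zhang, \emph{Beyond Gaussian approximation: bootstrap for maxima of sums of independent random vectors}, Ann. Statist. 48 (2020).
\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau, J. Yin, \emph{Rigidity of eigenvalues of generalized Wigner matrices}, Adv. Math. 229 (2012).
\bibitem{Gu} F. Guerra, \emph{Broken replica symmetry bounds in the mean field spin glass model}, Comm. Math. Phys. 233 (2003).
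\bibitem{Ki} P. Kivimae, \emph{Critical fluctuations for the spherical Sherrington--Kirkpatrick model in an external field}, arXiv:1908.07512.
\bibitem{KY1} A. Knowles, J. Yin, \emph{The isotropic semicircle law and deformation of Wigner matrices}, Comm. Pure Appl. Math. 66 (2013).
\bibitem{KY2} A. Knowles, J. Yin, \emph{The outliers of a deformed Wigner matrix}, Ann. Probab. 42 (2014).
\bibitem{LS} J. O. Lee, K. Schnelli, \emph{Edge universality for deformed Wigner matrices}, Rev. Math. Phys. 27 (2015); arXiv:1407.8015.
\bibitem{LY} J. O. Lee, J. Yin, \emph{A necessary and sufficient condition for edge universality of Wigner matrices}, Duke Math. J. 163 (2014).
\bibitem{LM} M. E. Lopes, R. Masini, \emph{High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance}, arXiv:2611.17923.
\bibitem{Me} E. Meckes, \emph{The Random Matrix Theory of the Classical Compact Groups}, Cambridge University Press (2019).
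\bibitem{RRV} J. Ram\'irez, B. Rider, B. Vir\'ag, \emph{Beta ensembles, stochastic Airy spectrum, and a diffusion}, J. Amer. Math. Soc. 24 (2011).
\bibitem{SS} M. Sawhney, M. Sellke, \emph{Free energy universality of spherical spin glasses}, arXiv:2408.13701.
\bibitem{Sc} G. Schechtman, \emph{Two observations regarding embedding subsets of Euclidean spaces in normed spaces}, Adv. Math. 200 (2006).
\bibitem{SX} K. Schnelli, Y. Xu, \emph{Convergence rate to the Tracy--Widom laws for the largest eigenvalue of Wigner matrices}, Comm. Math. Phys. 393 (2022).
\bibitem{So} A. Soshnikov, \emph{Universality at the edge of the spectrum in Wigner random matrices}, Comm. Math. Phys. 207 (1999).
\bibitem{Ta1} M. Talagrand, \emph{Gaussian averages, Bernoulli averages, and Gibbs' measures}, Random Structures Algorithms 21 (2002).
\bibitem{Ta2} M. Talagrand, \emph{The Parisi formula}, Ann. of Math. 163 (2006).
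\bibitem{TV} T. Tao, V. Vu, \emph{Random matrices: universality of local eigenvalue statistics up to the edge}, Comm. Math. Phys. 298 (2010).
\bibitem{TW} C. Tracy, H. Widom, \emph{On orthogonal and symplectic matrix ensembles}, Comm. Math. Phys. 177 (1996).
\bibitem{Ve} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press (2018).
\end{thebibliography}

\end{document}
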